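# On continuous solvability of equations associated to elliptic linear differential operators without cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(x,D)$ be an elliptic system of order $\nu$ whose leading coefficients have Dini mean oscillation. We prove that $A^*(x,D)v=f$ locally has continuous solutions if and only if $f$ is a charge, that is, satisfies $|f(\varphi)|\le\theta\|\varphi\|_{W^{\nu-1,1}}+\epsilon\|A\varphi\|_{1}$ on compact sets for arbitrarily small $\epsilon$. This removes the cancellation and smoothness assumptions from a theorem of Moonens and Picon. The dependence of $\theta$ on $\epsilon$ determines the best modulus of continuity of a solution. The Dini condition and the range of moduli are sharp, and for smooth operators the Hölder version of the result is equivalent to ellipticity. We also show that the earlier formulation, with data and solutions on one and the same neighborhood, requires a support condition which can fail on every neighborhood of a point. Finally, we determine all constant coefficient systems for which the characterization holds.

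## 1. Introduction

Let $\Omega\subseteq\mathbb R^N$, $N\ge2$, be open, let $E,F$ be finite dimensional Hermitian spaces, and let
$$A=A(x,D)=\sum_{|\alpha|\le\nu}a_\alpha(x)\partial^\alpha$$
be an operator of order $\nu\geq1$ from $E$ to $F$ with locally bounded coefficients. It is *elliptic* if $a_\nu(x,\xi)=\sum_{|\alpha|=\nu}a_\alpha(x)\xi^\alpha$ is injective for all $x$ and all $\xi\ne0$. It is *canceling* [VS] if $\bigcap_{\xi\neq0}a_\nu(x,\xi)[E]=\{0\}$ for all $x$. We study continuous solutions of
$$A^*v=f,\tag{1.1}$$
which means that $f(\varphi)=\int\bar v\cdot A\varphi$ for all test functions $\varphi$.

**Definition 1.1.** A distribution $f$ is a *flux* in an open set $U\subseteq\Omega$ if (1.1) has a solution $v\in C(U;F)$. It is a *charge* in $U$ if for every $\epsilon>0$ and every compact $K\subset U$ there is $\theta>0$ such that
$$|f(\varphi)|\le\theta\|\varphi\|_{W^{\nu-1,1}}+\epsilon\|A\varphi\|_1\qquad\text{for all }\varphi\in\mathscr D_K(U;E).$$

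Following work of Bourgain and Brezis [BB], De Pauw and Pfeffer [DP] proved that the two notions agree for $A=\nabla$. Moonens and Picon treated elliptic systems of vector fields in [MP1]. In [MP2, Theorem 1.3] they stated that if $A$ is smooth, elliptic and canceling, then each point has a neighborhood $U$ in which charges and fluxes coincide. They observed that cancellation might be superfluous, in view of a result of Aizenman and Simon for the Laplacian [AS]. Related results concern differential forms [DMP], [BFP], and global solvability for vector fields with critical data [BMPR].

For compact $K\subset\Omega$ and small $r>0$, set
$$o_K(r)=\max_{|\alpha|=\nu}\ \sup_{x\in K}\ \frac1{|B(x,r)|}\int_{B(x,r)}|a_\alpha-(a_\alpha)_{B(x,r)}|,$$
where $(a)_B$ is the mean of $a$ over $B$. We say that $A$ has *Dini coefficients* if its leading coefficients are continuous and $\int_0o_K(r)\,dr/r<\infty$ for all $K$. This is the Dini mean oscillation condition used by Dong and Kim [DK] for second order equations. It is weaker than Dini continuity. The main result reads as follows.

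**Theorem 1.2.** *Let $A$ be elliptic with Dini coefficients. For $f\in\mathscr D'(\Omega;E)$ the following are equivalent:*

1. *$f$ is a charge in $\Omega$;*
2. *every point of $\Omega$ has a neighborhood in which $f$ is a flux;*
3. *there is $v\in C(\Omega;F)$ such that $f-A^*v\in C^\infty(\Omega;E)$.*

*The neighborhoods in (2) can be chosen independently of $f$.*

We deduce it from a quantitative statement. A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Call $f$ an *$\omega$-charge* if for each compact $K$ there is $C$ such that
$$|f(\varphi)|\le C\omega(t)\big(\|A\varphi\|_1+t^{-1}\|\varphi\|_{W^{\nu-1,1}}\big),\qquad0<t\le1,\ \varphi\in\mathscr D_K.$$
We use two conditions, required for small $t$:
$$\text{(Z)}\quad t\int_t^1\frac{\omega(s)}{s^2}\,ds\le C\omega(t),\qquad\qquad\text{(D)}\quad\int_0^t\frac{o_K(r)}r\,dr\le C_K\,\omega(t)\ \text{ for all }K.$$
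For smooth coefficients (D) is automatic. No Dini condition is imposed on $\omega$ itself.

**Theorem 1.3.** *Let $A$ be elliptic with Dini coefficients, and let $\omega$ satisfy (Z) and (D). Then Theorem 1.2 holds with $\omega$-charges in place of charges, and with $v\in C^\omega_{\rm loc}$ in place of continuous $v$.*

For the divergence and Hölder moduli, a result of this kind is due to Bouafia [Bo].

In Theorem 1.2 (2) the solution lives on a smaller set than the charge, whereas [MP2] uses a single set $U$. That formulation needs the following classical condition [Ma]:

**(C)** $A$ is injective on $\mathscr D(U;E)$, and for each compact $K\subset U$ there is a compact $K'\subset U$ such that $\varphi\in\mathscr D(U;E)$ and $\operatorname{supp}A\varphi\subseteq K$ imply $\operatorname{supp}\varphi\subseteq K'$.

**Theorem 1.4.**

(a) *Let $A$ be elliptic with smooth coefficients. Charges and fluxes in an open set $U$ coincide if and only if (C) holds. If solutions of $A\varphi=0$ have the weak unique continuation property, then (C) holds for every $U$.*

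(b) *There is a smooth, elliptic and canceling operator on $\mathbb R^2$ such that, in every open neighborhood of $0$, some smooth function is not a flux.*

Smooth functions are charges, so (b) shows that [MP2, Theorem 1.3] is not correct as stated. The step that fails is in [MP2, Section 6], where the support of $g$ is bounded in terms of the support of $Ag$. Part (a) recovers the conclusion of [MP2] on exactly those sets where it is true, and does so without cancellation.

The remaining hypotheses cannot be dropped.

**Theorem 1.5.**

(a) *Let $A$ have smooth coefficients and let $0<\gamma<1$. If (1.1) locally has $C^\gamma$ solutions for every $t^\gamma$-charge $f$, then $A$ is elliptic.*

(b) *Let $\sigma$ be a modulus with $\int_0^1\sigma(t)\,dt/t=\infty$. There is an elliptic operator $P=\bar\partial+\mu\partial$ on $\mathbb R^2$, with $\mu\in C^\sigma$, such that in every neighborhood of $0$ some flux is not a charge and some charge is not a flux. For $N\ge3$, the first failure also occurs for the elliptic and canceling operator $(P,\partial_3,\dots,\partial_N)$.*

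(c) *If $\bar\partial v=f$ locally has $C^\omega$ solutions for every $\omega$-charge $f$, then $\omega$ satisfies (Z).*

For constant coefficients we can go beyond ellipticity. Call $f$ *compatible* if $Qf=0$ for every constant coefficient operator $Q$ with $QA^*=0$.

**Theorem 1.6.** *Let $A$ have constant coefficients, and let $r$ be the maximal rank of its full symbol. The distributions that are locally fluxes are exactly the compatible charges if and only if*
$$\operatorname{rank}a_\nu(\xi)=r\quad\text{for all }\xi\in\mathbb R^N\setminus\{0\}.\tag{1.2}$$
*In particular, (1) and (2) of Theorem 1.2 are equivalent for $A$ if and only if $A$ is elliptic.*

We do not classify the non-elliptic operators with variable coefficients for which the qualitative equivalence of (1) and (2) holds.

The duality argument of [DP], [MP2] is replaced here by a construction. The charge inequality provides bounded approximate solutions, and we use each of them on its own range of frequencies. The error lies in a Besov space in which the equation can be solved linearly.

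## 2. Preliminaries and notations

A function $f$ is identified with the distribution $\varphi\mapsto\int\bar f\cdot\varphi$. Constants implied by $\lesssim$ do not depend on test functions, on $t$, or on running indices.

By Poincaré's inequality, the norm $\|\varphi\|_{W^{\nu-1,1}}=\sum_{|\alpha|=\nu-1}\|\partial^\alpha\varphi\|_1$ is equivalent on $\mathscr D_K$ to $\|\varphi\|_*=\sum_{|\alpha|\le\nu-1}\|\partial^\alpha\varphi\|_1$. For a test function $\chi$, Leibniz' rule gives
$$\|A(\chi\varphi)\|_1\le\|\chi A\varphi\|_1+C_\chi\|\varphi\|_*.\tag{2.1}$$
Hence being a charge, or an $\omega$-charge, is a local property and is preserved by cutoffs.

### Moduli

Write $\omega_k=\omega(2^{-k})$. Concavity gives $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. Under (Z),
$$\sum_{k=0}^n2^k\omega_k\lesssim2^n\omega_n,\qquad\omega_n\gtrsim2^{-\gamma n}\ \text{ for some }\gamma\in(0,1).\tag{2.2}$$
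The first inequality is (Z) in dyadic form. It forces the sums on its left to grow geometrically, which gives the second.

**Lemma 2.1.** *Let $m_1,m_2,\dots$ be bounded functions on $(0,1]$ tending to $0$ at $0$. There is a modulus $\omega$ satisfying (Z) such that $m_j\le C_j\omega$ for all $j$.*

*Proof.* Choose moduli $\mu_j$ with $\mu_j(s)\ge m_j(s^2)$, and put $\omega(t)=\sum_j2^{-j}\mu_j(\sqrt t)/\mu_j(1)$. Then $\omega(t)/\sqrt t$ is nonincreasing, which implies (Z). ∎

### Some Besov spaces

Fix a real even $\psi\in\mathscr D(B(0,2))$ equal to $1$ on $B(0,1)$. Let $S_k$ be the Fourier multiplier $\psi(2^{-k}\xi)$, let $S_{-1}=0$, and put $\Delta_k=S_k-S_{k-1}$ for $k\geq0$. For a tempered distribution $g$, set
$$[g]_k=2^{-k\nu}\|\Delta_kg\|_\infty,\qquad\|g\|_{\mathcal B}=\sum_{k\geq0}[g]_k,\qquad\|g\|_\omega=\sup_{n\geq0}\frac1{\omega_n}\sum_{k\ge n}[g]_k.$$
Thus $\mathcal B$ is the Banach space $B^{-\nu}_{\infty,1}$. Let $Y$ be the space of sums $\sum_{|\alpha|\le\nu-1}\partial^\alpha g_\alpha$ with $g_\alpha\in L^\infty(\mathbb R^N)$, with the quotient norm. Then $|g(\varphi)|\le\|g\|_Y\|\varphi\|_*$, and Bernstein's inequalities give
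$$[g]_k\lesssim2^{-k}\|g\|_Y,\qquad\|\Delta_kg\|_Y\lesssim2^k[g]_k.\tag{2.3}$$

The norm of $C^\omega(\mathbb R^N)$ includes the supremum norm. Under (Z),
$$\|\Delta_kv\|_\infty+\|v-S_kv\|_\infty\lesssim\omega_k\|v\|_{C^\omega},\qquad\|v\|_{C^\omega}\lesssim\sup_n\frac1{\omega_n}\sum_{k\ge n}\|\Delta_kv\|_\infty.\tag{2.4}$$
For the second estimate, take $|x-y|\approx2^{-n}$, apply the mean value theorem to the blocks with $k<n$, and use (2.2).

Let $o(b,r)$ be the supremum of the mean oscillations of $b$ over all balls of radius $r$ in $\mathbb R^N$.

**Lemma 2.2.** *For $b,u\in L^\infty(\mathbb R^N)$,*
$$\|\Delta_k(bu)\|_\infty\le\|b\|_\infty\|\Delta_ku\|_\infty+C\|u\|_\infty\sum_{l\ge0}4^{-l}o(b,2^{l-k}).$$

*Proof.* Fix $x$, let $c=(b)_{B(x,2^{-k})}$, and write $\Delta_k(bu)(x)=c\,\Delta_ku(x)+\Delta_k((b-c)u)(x)$. The kernel of $\Delta_k$ is $O(2^{kN}(1+2^k|y|)^{-N-2})$. The mean of $|b-c|$ over $B(x,2^{l-k})$ is $\lesssim\sum_{i=0}^lo(b,2^{i-k})$. Summing over dyadic annuli gives the claim. ∎

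## 3. Elliptic differential operators with Dini coefficients

In this section $A$ is elliptic with Dini coefficients. Fix $x_0\in\Omega$, and let $A_0=a_\nu(x_0,\partial)$ and $V=B(x_0,r)$, with $r<1$ small. Choose $\chi\in\mathscr D(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Define
$$b_\alpha=\chi\Big(\frac{\cdot-x_0}r\Big)\big(a_\alpha-a_\alpha(x_0)\big)\quad(|\alpha|=\nu),\qquad b_\alpha=\mathbf 1_Va_\alpha\quad(|\alpha|<\nu).$$
Put $B=\sum b_\alpha\partial^\alpha$ and $\tilde A=A_0+B$. The operator $\tilde A$ is defined on $\mathbb R^N$ and equals $A$ on $V$.

**Lemma 3.1.** *There are numbers $\delta,\sigma_k\ge0$, with $\delta+\sum_k\sigma_k\to0$ as $r\to0$, such that*
$$[B^*u]_k\le\delta\|\Delta_ku\|_\infty+\sigma_k\|u\|_\infty\qquad(u\in L^\infty).$$
*Moreover, for fixed $r$ and every modulus $\omega$ satisfying (D),*
$$[\tilde A^*u]_k\lesssim\|\Delta_ku\|_\infty+\sigma_k\|u\|_\infty,\qquad\sum_{k\ge n}\sigma_k\lesssim\omega_n.\tag{3.1}$$

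*Proof.* Let $K$ be a fixed closed ball around $x_0$. Let $d$ be the supremum of $|a_\alpha-a_\alpha(x_0)|$ over $B(x_0,4r)$ and $|\alpha|=\nu$, so that $d\to0$ as $r\to0$. For $j\in\mathbb Z$ put $O_j=\max_{|\alpha|=\nu}o(b_\alpha,2^{-j})$. With constants independent of $r$,
$$O_j\lesssim o_K(2^{-j})+d\,2^{-j}/r\quad\text{if }2^{-j}\le r,\qquad O_j\lesssim d\,(2^jr)^N\quad\text{otherwise}.$$
Since $o_K(s)\lesssim\int_s^{2s}o_K(\rho)\,d\rho/\rho$, we get $\sum_{j\in\mathbb Z}O_j\to0$ as $r\to0$.

For $|\alpha|<\nu$ we have $\|\Delta_k(b_\alpha^*u)\|_\infty\lesssim\min(1,(2^kr)^N)\|u\|_\infty$. By Lemma 2.2 and Bernstein's inequality, the first claim holds with $\delta=Cd$ and
$$\sigma_k=C\sum_{l\ge0}4^{-l}O_{k-l}+C\,2^{-k}\min(1,(2^kr)^N).$$
Under (D) we have $\sum_{j\ge m}O_j\lesssim\omega(2^{-m})$ for all $m\in\mathbb Z$. Since $\omega(2^{l-n})\le2^l\omega_n$, (3.1) follows. ∎

**Proposition 3.2.** *Let $r$ be sufficiently small, depending only on $A$ and $x_0$. For every $g\in\mathcal B$ there is $v\in C(\mathbb R^N;F)$ with $A^*v=g$ in $V$ and $\|v\|_\infty\lesssim\|g\|_{\mathcal B}$. If $\omega$ satisfies (Z) and (D), then also $\|v\|_{C^\omega}\lesssim\|g\|_\omega$.*

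*Proof.* Let $a(\xi)=a_\nu(x_0,i\xi)$ and $m=a(a^*a)^{-1}$. The matrix $m$ is smooth off $0$ and homogeneous of degree $-\nu$. The Malgrange–Ehrenpreis theorem, applied to the determinant of $A_0^*A_0$, provides a matrix distribution $\mathcal E$ with $A_0^*\mathcal E=\delta_0I$. Take $\zeta\in\mathscr D(\mathbb R^N)$ equal to $1$ on $B(x_0,1)$, and set
$$Rh=m(D)(I-S_0)h+\zeta\,\big(\mathcal E*(\zeta S_0h)\big).$$
Then $A_0^*Rh=h$ on $B(x_0,1)$. The second term has $C^1$ norm $\lesssim[h]_0$. Hence, with constants independent of $r$,
$$\|\Delta_kRh\|_\infty\lesssim[h]_k+2^{-k}[h]_0,\qquad\|Rh\|_\infty\lesssim\|h\|_{\mathcal B}.$$

By Lemma 3.1, the operator $T=B^*R$ satisfies
$$[Th]_k\le C\delta[h]_k+C(\delta2^{-k}+\sigma_k)\|h\|_{\mathcal B}.$$
Take $r$ so small that $C\delta\le1/2$ and $\|T\|_{\mathcal B\to\mathcal B}\le1/2$. Let $h=(I+T)^{-1}g$ and $v=Rh$. Then $A^*v=h+Th=g$ in $V$. Absorbing the term $C\delta[h]_k$ in $h=g-Th$, we obtain
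$$\|\Delta_kv\|_\infty\lesssim[g]_k+(2^{-k}+\sigma_k)\|g\|_{\mathcal B}.$$
So $\sum_k\Delta_kv$ converges uniformly. The last assertion follows from (2.4) and (3.1). ∎

## 4. Charges and fluxes

Throughout this section $\omega$ satisfies (Z).

### 4.1. Fluxes are charges

**Proposition 4.1.** *Let $A$ be elliptic with Dini coefficients, and assume (D). If $v\in C^\omega$ near $x_0$, then $A^*v$ is an $\omega$-charge near $x_0$.*

*Proof.* After a cutoff we may assume $v\in C^\omega(\mathbb R^N)$. Fix $n$ and put $g=\tilde A^*S_nv$. By (2.4) and (3.1), $[g]_k\lesssim\omega_k$ for all $k$. For $k\ge n+2$ we have $\Delta_kS_n=0$, so $[g]_k\lesssim\sigma_k$. Therefore, by (2.2), (2.3) and (3.1),
$$\|S_{n+1}g\|_Y\lesssim2^n\omega_n,\qquad\|(I-S_{n+1})g\|_{\mathcal B}\lesssim\omega_n.$$
Proposition 3.2 gives $z$ with $A^*z=(I-S_{n+1})g$ in $V$ and $\|z\|_\infty\lesssim\omega_n$. In $V$ we then have
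$$A^*v=A^*(v-S_nv+z)+S_{n+1}g.$$
This gives the required inequality for $t=2^{-n}$, and hence for all $t\in(0,1]$. ∎

### 4.2. A decomposition of charges

The next statement does not use ellipticity.

**Proposition 4.2.** *Let $\tilde A$ be an operator of order $\nu$ on $\mathbb R^N$, with bounded coefficients, that satisfies (3.1). Suppose that*
$$|f(\varphi)|\lesssim\omega_n\big(\|\tilde A\varphi\|_1+2^n\|\varphi\|_*\big)\qquad(n\ge0,\ \varphi\in\mathscr D(\mathbb R^N;E)).\tag{4.1}$$
*Then there is $w\in C^\omega(\mathbb R^N;F)$ with $\|f-\tilde A^*w\|_\omega<\infty$.*

*Proof.* Apply the Hahn–Banach theorem to the image of $\varphi\mapsto(\tilde A\varphi,(\partial^\alpha\varphi)_{|\alpha|<\nu})$ in $L^1$. For each $n$ we get
$$f=\tilde A^*u_n+g_n,\qquad\|u_n\|_\infty\lesssim\omega_n,\qquad\|g_n\|_Y\lesssim2^n\omega_n.$$

We discretize $\omega$ in the way usual in real interpolation. Let $n_0=0$, and let $n_{j+1}$ be the least $n$ with $\omega_n\le\omega_{n_j}/2$. Then $\omega_{n_j}/4\le\omega_{n_{j+1}}\le\omega_{n_j}/2$, and $\omega_k\approx\omega_{n_j}$ on $I_j=\{k:n_j\le k<n_{j+1}\}$. Define
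$$w=\sum_{j\ge0}w_j,\qquad w_j=\sum_{k\in I_j}\Delta_ku_{n_j}=(S_{n_{j+1}-1}-S_{n_j-1})u_{n_j}.$$
The operators $S_k$ are uniformly bounded on $L^\infty$. Hence $\|w_j\|_\infty\lesssim\omega_{n_j}$ and $\|\nabla w_j\|_\infty\lesssim2^{n_{j+1}}\omega_{n_{j+1}}$. If $|x-y|\approx2^{-n}$ with $n\in I_J$, then (2.2) gives
$$|w(x)-w(y)|\lesssim2^{-n}\sum_{j<J}2^{n_{j+1}}\omega_{n_{j+1}}+\sum_{j\ge J}\omega_{n_j}\lesssim\omega_n.$$
Thus $w\in C^\omega$.

For $k\in I_j$, write $f-\tilde A^*w=\tilde A^*(u_{n_j}-w)+g_{n_j}$. By (3.1) and (2.3),
$$[f-\tilde A^*w]_k\lesssim\|\Delta_k(u_{n_j}-w)\|_\infty+\sigma_k+2^{n_j-k}\omega_{n_j}.$$
Since $\Delta_k\Delta_l=0$ for $|k-l|\ge2$, the first term on the right vanishes unless $k$ is an endpoint of $I_j$. At the endpoints it is $\lesssim\omega_{n_j}$. So for $n\in I_J$,
$$\sum_{k\ge n}[f-\tilde A^*w]_k\lesssim\sum_{j\ge J}\omega_{n_j}+\sum_{k\ge n_J}\sigma_k\lesssim\omega_n.\qquad∎$$

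## 5. Towards Theorem 1.2

**Proof of Theorem 1.3.** Smooth functions are $\omega$-charges, and the notion is local. So Proposition 4.1 shows that (2) and (3) each imply (1).

*(1) implies (2).* Let $f$ be an $\omega$-charge, let $V$ be as in Proposition 3.2, and let $\chi\in\mathscr D(V)$. By (2.1), $f_0=\chi f$ satisfies (4.1). Take $w$ from Proposition 4.2 and apply Proposition 3.2 to $f_0-\tilde A^*w$. Adding the resulting solution to $w$, we obtain
$$v_0\in C^\omega(\mathbb R^N;F)\quad\text{with}\quad A^*v_0=f_0\ \text{ in }V.$$
Choosing $\chi=1$ on $B(x_0,r/2)$ proves (2), on a ball independent of $f$ and $\omega$.

*(1) implies (3).* Use a partition of unity subordinate to a locally finite cover by balls $V$. It then suffices to write $f_0=A^*v+h$, with $v\in C^\omega$ and $h\in C^\infty$ both compactly supported in $V$.

Let $V_j=B(x_0,r_j)$ with $r_j=r'-(r'-r_0)/(j+1)$, where $r_0<r'<r$ and $\operatorname{supp}f_0\subset V_0$. Choose $\chi_j\in\mathscr D(V_{2j+1})$ equal to $1$ near $\overline V_{2j}$, with $\|\chi_j\|_{C^\nu}\lesssim(j+1)^{2\nu}$. Let $\eta_\epsilon$ be a standard mollifier, and let $\epsilon_j=c2^{-j}$, with $c$ so small that $\epsilon_j\le r_{2j+2}-r_{2j+1}$.

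Suppose that $f_j$ is supported in $\overline V_{2j}$ and that $A^*v_j=f_j$ in $V$. Put
$$g_j=\chi_jA^*v_j-A^*(\chi_jv_j),\qquad h_j=\eta_{\epsilon_j}*g_j,\qquad f_{j+1}=g_j-h_j.$$
Then $f_{j+1}$ is supported in $\overline V_{2j+2}$, and
$$f_j=A^*(\chi_jv_j)+h_j+f_{j+1}.\tag{5.1}$$
Leibniz' rule gives $\|g_j\|_Y\lesssim(j+1)^{2\nu}\|v_j\|_\infty$. Moreover $[f_{j+1}]_k\lesssim\min(2^{-k},\epsilon_j)\|g_j\|_Y$. With $\gamma$ from (2.2), it follows that $\|f_{j+1}\|_\omega\lesssim\epsilon_j^{1-\gamma}\|g_j\|_Y$. Proposition 3.2 yields $v_{j+1}$ with $A^*v_{j+1}=f_{j+1}$ in $V$ and
$$\|v_{j+1}\|_{C^\omega}\lesssim2^{-(1-\gamma)j}(j+1)^{2\nu}\|v_j\|_\infty.$$

Consequently $\|v_j\|_{C^\omega}$ and $\|g_j\|_Y$ are $O(2^{-Mj})$ for every $M$. Also $\|h_j\|_{C^m}\lesssim_m\epsilon_j^{-m-\nu}\|g_j\|_Y$. So $v=\sum\chi_jv_j$ converges in $C^\omega$, $h=\sum h_j$ converges in $C^\infty$, and $f_j\to0$. Summing (5.1) completes the proof. ∎

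**Proof of Theorem 1.2.** Let $f$ be a charge. For compact $K$, let $m_K(t)$ be the supremum of $|f(\varphi)|$ over all $\varphi\in\mathscr D_K$ with $\|A\varphi\|_1+t^{-1}\|\varphi\|_{W^{\nu-1,1}}\le1$. Then $m_K(t)\le\epsilon+\theta t$, so $m_K$ is bounded and tends to $0$ at $0$.

Apply Lemma 2.1 to the functions $m_K$ and $\int_0^to_K(r)\,dr/r$, with $K$ running through an exhaustion of $\Omega$. We obtain $\omega$ satisfying (Z) and (D) for which $f$ is an $\omega$-charge. Theorem 1.3 gives (2) and (3).

Conversely, assume (2) or (3). Apply Lemma 2.1 to the same integrals and to the moduli of continuity of the solutions on countably many balls covering $\Omega$. By Theorem 1.3, $f$ is an $\omega$-charge, and hence a charge. ∎

## 6. Solvability on a fixed open set

### 6.1. Proof of Theorem 1.4 (a)

By Theorem 1.2, charges and fluxes in $U$ coincide if and only if every $f\in C^\infty(U;E)$ is a flux. What remains is a classical argument going back to Malgrange [Ma].

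Suppose that every smooth function is a flux. If $\varphi\in\mathscr D(U;E)$ and $A\varphi=0$, taking $f=\varphi$ gives $\varphi=0$.

Suppose the second part of (C) fails for some $K$. Then there are $\varphi_l\in\mathscr D(U;E)$ with $\operatorname{supp}A\varphi_l\subseteq K$, and points $q_l$ with $\varphi_l(q_l)\ne0$ and no accumulation point in $U$. We may assume $q_l\notin\operatorname{supp}\varphi_m$ for $m<l$. Choose test functions $\psi_l\ge0$ with $\psi_l(q_l)>0$, whose supports are locally finite in $U$ and miss $\operatorname{supp}\varphi_m$ for $m<l$. Choose $c_l$ inductively so that the smooth function $f=\sum c_l\psi_l\varphi_l$ satisfies $|f(\varphi_l)|>l\|A\varphi_l\|_1$. A continuous solution would give $|f(\varphi_l)|\le\sup_K|v|\,\|A\varphi_l\|_1$, a contradiction.

Conversely, assume (C). A continuous linear map between Fréchet spaces is onto if its transpose is injective and has weak* closed range [Tr, Theorem 37.2]. For $A^*$ acting on $C^\infty(U)$, the transpose is $A$ acting on $\mathscr E'(U)$, up to conjugation. It is injective by elliptic regularity and (C). By the Krein–Šmulian theorem and separability, it suffices to show that its range is sequentially closed.

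A convergent sequence $(Ag_l)$ is bounded in some $H^s$ and is supported in a fixed compact set $K$. The $g_l$ are smooth off $K$. Apply (C) to $(1-\chi)g_l$, where $\chi\in\mathscr D(U)$ equals $1$ near $K$. It shows that the $g_l$ are supported in a fixed compact set. The elliptic estimate, Rellich's theorem and injectivity then give $\|g_l\|_{H^{s+\nu}}\lesssim\|Ag_l\|_{H^s}$. So a subsequence of $(g_l)$ converges weakly, and the limit of $(Ag_l)$ lies in the range.

Finally, assume unique continuation. A test function with $\operatorname{supp}A\varphi\subseteq K$ vanishes on every component of $U\setminus K$ that is not relatively compact in $U$. The union of $K$ and the other components is compact, and it is empty if $K$ is empty. This gives (C). ∎

### 6.2. A small perturbation without unique continuation

The following construction uses the scheme of Pliś [Pl], in which modes of increasing frequency replace one another. We need the perturbation to be arbitrarily small, so we give the details. On the cylinder $(x,t)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, put $X=i\partial_x$.

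**Lemma 6.1.** *Let $T,\eta>0$ and $n\in\mathbb N$. There is a first order operator $L$ whose coefficients are smooth $5\times5$ matrices, supported in $\{|t|\le T\}$ and of $C^n$ norm at most $\eta$, with the following property. The equation $(\partial_t-X-L)u=0$ has a smooth solution that vanishes for $t\le0$ and whose support contains $\{t=0\}$.*

*Proof.* For $y\in\mathbb C^5$ let $Jy=(y_2,y_3,y_4,y_5,0)$ and $Qy=(0,0,0,0,y_1)$. Take $\chi\in\mathscr D((-T,T))$ equal to $1$ near $0$, and put
$$L_0=\epsilon\chi(t)\big(JX+Q(1-t^3X)\big).$$
Fix $\epsilon>0$ so small that the coefficients of $L_0$ have $C^n$ norm at most $\eta/2$. Below, constants may depend on $\epsilon$, and $j$ is large.

*Step 1: the modes.* The function $u_j=e^{j^3(t-ix)}y(t)$ solves $(\partial_t-X-L_0)u_j=0$ provided that
$$y'=\epsilon\chi\big(j^3J+(1-j^3t^3)Q\big)y.\tag{6.1}$$
Let $I_j=\{t:j+1\le1/t\le j+4\}$, on which $\chi=1$. Substituting $y_i=j^{-4(i-1)/5}z_i$ turns (6.1) on $I_j$ into
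$$z'=\epsilon j^{11/5}(J+q_jQ)z,\qquad q_j(t)=j(1-j^3t^3)=3(1/t-j)+O(1/j).$$
Choose the solution of (6.1) on $\mathbb R$ for which $z=c_j(1,\dots,1)$ at the left endpoint of $I_j$. The constant $c_j>0$ will be fixed in Step 2. The matrix has nonnegative entries on $I_j$, so the entries of $z$ stay positive there.

Put $\rho_j=q_j^{1/5}$ and $M_j=e^{j^3t}\sum_{i=1}^5\rho_j^{1-i}z_i$. The row $(\rho_j^{1-i})_i$ is a left eigenvector of $J+q_jQ$ with eigenvalue $\rho_j$. On $I_j$ we have $\rho_j\approx1$ and $\rho_j'=O(j^2)$. Hence, on $I_j$,
$$(\log M_j)'=j^3+\epsilon j^{11/5}\rho_j+O(j^2),\qquad j^{-16/5}M_j\lesssim|u_j|\lesssim M_j.\tag{6.2}$$
Also $|\partial^\beta u_j|\lesssim_\beta j^{3|\beta|}|u_j|$ there, by (6.1).

*Step 2: comparison of consecutive modes.* Choose the constants successively so that $M_j=M_{j+1}$ at $t=1/(j+3)$. Let $s=1/t-j-3$. For $|s|\le1/4$ we have $q_j\ge8$ and $q_{j+1}\le7$. So (6.2) gives $(\log(M_j/M_{j+1}))'\ge cj^{11/5}$ on this interval. The sets $1/8\le|s|\le1/4$ are at distance $\gtrsim j^{-2}$ from $1/(j+3)$ in the variable $t$. With a new $c>0$, it follows that
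$$\frac{|u_j|}{|u_{j+1}|}\le e^{-cj^{1/5}}\ \text{ for }\tfrac18\le s\le\tfrac14,\qquad\frac{|u_{j+1}|}{|u_j|}\le e^{-cj^{1/5}}\ \text{ for }-\tfrac14\le s\le-\tfrac18.\tag{6.3}$$
Let $m_j=M_j(1/(j+2))$. By (6.2), $m_{j+1}\le e^{-j/2}m_j$, and $M_j\le e^{Cj}m_j$ on $I_j$. Thus $M_j\lesssim e^{-cj^2}$ on $I_j$.

*Step 3: gluing.* Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$. For $t>0$ and a large $j_0$, put
$$\chi_{j_0}=\vartheta(1/t-j_0-3),\qquad\chi_j=\vartheta(1/t-j-3)\,\vartheta(j+2-1/t)\quad(j>j_0).$$
Let $u=\sum_{j\ge j_0}\chi_ju_j$ for $t>0$, and $u=0$ for $t\le0$. By Step 2, $u$ is smooth. On the circle $1/t=j+5/2$ it equals $u_j$, which has no zeros. So its support contains $\{t=0\}$.

The error $e=(\partial_t-X-L_0)u=\sum\chi_j'u_j$ is supported, for $t>0$, in the sets appearing in (6.3). On each of them, $u$ is the larger mode plus a cutoff of the smaller one, while $e$ involves only the smaller one. Define $L_1=e\,u^*/|u|^2$ on these sets, and $L_1=0$ elsewhere. On the $j$-th set,
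$$|\partial^\beta L_1|\lesssim_\beta j^{C_\beta}e^{-cj^{1/5}}.$$
So $L_1$ is smooth on the whole cylinder, and its $C^n$ norm is at most $\eta/2$ if $j_0$ is large. Since $L_1u=e$, the operator $L=L_0+L_1$ has the required properties. ∎

### 6.3. Proof of Theorem 1.4 (b)

Identify $\mathbb R^2$ with $\mathbb C$. Let $(\ell_k)_{k\geq1}$ be a sequence in which every positive rational occurs infinitely often. Consider the disjoint rectangles
$$G_k=(-2^{-k},\ell_k+2^{-k})\times(2^{-k},\tfrac32\,2^{-k}),$$
and their points $p_k=\frac54\,2^{-k}i$ and $q_k=p_k+\ell_k$.

Let $w_k$ map $G_k$ conformally onto a disc $\{|w|<R_k\}$, with $w_k(p_k)=0$ and $|w_k(q_k)|=1$. Then $R_k>1$. Writing $w_k=e^{i(x+it)}$ identifies $G_k\setminus\{p_k\}$ with the half-cylinder $t>-\log R_k$. In these coordinates $\partial_t-X=h_k\bar\partial$, where $h_k$ is smooth and has no zeros.

Apply Lemma 6.1 with $T=\frac12\log R_k$ and $n=k$, and call the resulting operator $L^{(k)}$. The coefficients of $h_k^{-1}L^{(k)}$ are supported in a compact subset of $G_k\setminus\{p_k\}$ that does not depend on $\eta$. Taking $\eta$ small, we can therefore make their $C^k$ norms, in the variable $z$, at most $2^{-k-10}$. Then
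$$P=\bar\partial-\sum_kh_k^{-1}L^{(k)}$$
is a smooth elliptic $5\times5$ system on $\mathbb R^2$. The operator $A=\nabla\circ P$ is elliptic. The range of its principal symbol at $\xi$ is $\xi\otimes\mathbb C^5$, so $A$ is canceling.

Cut off the solution given by Lemma 6.1 in a very small disc around $p_k$. This gives $\varphi_k\in\mathscr D(G_k;\mathbb C^5)$ with
$$q_k\in\operatorname{supp}\varphi_k,\qquad\operatorname{supp}A\varphi_k\subseteq B(p_k,2^{-k}).$$

Let $U\ni0$ be open, and let $K\subset U$ be a closed disc centered at $0$. Put $R=\sup\{\ell:[0,\ell]\subset U\}\in(0,\infty]$. For each positive rational $\ell<R$ there are arbitrarily large $k$ with $\ell_k=\ell$, $G_k\subset U$ and $\operatorname{supp}A\varphi_k\subseteq K$. Letting $\ell\uparrow R$, we obtain such indices for which $q_k$ leaves every compact subset of $U$. So (C) fails in $U$. By §6.1, some smooth function is not a flux in $U$. ∎

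## 7. Optimality of the hypotheses

### 7.1. Proof of Theorem 1.5 (a)

We work near $x_0=0$. After a cutoff, we may assume that the coefficients are compactly supported. Let $\mathcal C^s=B^s_{\infty,\infty}$. By (2.3), $\mathcal C^s\subset Y$ for $s>1-\nu$. We use the symbolic calculus, and the fact that operators in $OpS^m_{1,0}$ map $\mathcal C^s$ to $\mathcal C^{s-m}$ [Ta]. Consider the property

$(L_\delta)$: every $f\in\mathcal C^{\gamma+\delta-\nu}$ equals $A^*v$ near $0$ for some $v\in C^\gamma$.

Elements of $Y$ are $t^\gamma$-charges, so $(L_\delta)$ holds for $\delta=1-\gamma/2$.

We claim that, for $0<\delta<1$, $(L_\delta)$ implies $(L_{(1-\gamma)\delta})$. Let $f\in\mathcal C^{\gamma+(1-\gamma)\delta-\nu}$. Put $\kappa=\gamma\delta$ and $\Lambda=(1-\Delta)^{1/2}$. By $(L_\delta)$, we have $\Lambda^{-\kappa}f=A^*v+f_1$, where $v\in C^\gamma$ has compact support and $f_1$ vanishes near $0$. The operators $T_n=(I-S_n)\Lambda^\kappa$ form a bounded family in $OpS^\kappa_{1,0}$, and
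$$f=A^*T_nv+S_nf+[T_n,A^*]v+T_nf_1.$$
The third term is bounded in $\mathcal C^{\gamma-\kappa+1-\nu}\subset Y$, uniformly in $n$. The fourth is uniformly bounded near $0$, by pseudolocality. With $t=2^{-n(1-\delta)}$,
$$\|T_nv\|_\infty\lesssim2^{-n(\gamma-\kappa)}=t^\gamma,\qquad\|S_nf\|_Y\lesssim2^{n(1-\gamma)(1-\delta)}=t^{\gamma-1}.$$
So $f$ is a $t^\gamma$-charge near $0$. Applying the hypothesis to a cutoff of $f$ proves the claim. By iteration, $(L_\delta)$ holds for some $\delta<1/2$.

Suppose now that $A$ is not elliptic at $0$. After a rotation, $a_\nu(0,e_1)e=0$ for some unit vector $e$. Let $\chi\in\mathscr D(\mathbb R^N)$ have integral $1$, let $\lambda=4^k$, and put
$$f=\sum_{l\ge0}4^{l(\nu-\gamma-\delta)}e^{i4^lx_1}e\in\mathcal C^{\gamma+\delta-\nu},\qquad\varphi=e^{i\lambda x_1}\chi(\lambda^{1/2}x)\,e.$$
The rapid decay of $\hat\chi$ gives $f(\varphi)=\lambda^{\nu-\gamma-\delta-N/2}(1+o(1))$. Since $a_\nu(x,e_1)e=O(|x|)$, we have
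$$A\varphi=\lambda^{\nu-1/2}e^{i\lambda x_1}\psi_\lambda(\lambda^{1/2}x),$$
with $(\psi_\lambda)$ bounded in $\mathscr D$.

Let $f=A^*v$ near $0$, with $v\in C^\gamma$ compactly supported. The spectrum of $S_{2k-2}v$ lies in $\{|\xi|\le\lambda/2\}$, so its pairing with $A\varphi$ is $O(\lambda^{-M})$ for every $M$. Also $\|v-S_{2k-2}v\|_\infty\lesssim\lambda^{-\gamma}$. Hence $|f(\varphi)|\lesssim\lambda^{\nu-\gamma-1/2-N/2}$. This contradicts $\delta<1/2$. ∎

### 7.2. Proof of Theorem 1.5 (b)

We use radial coefficients, a familiar source of counterexamples to regularity below the Dini threshold; compare [EM]. We may assume $\sigma\le1/4$. Let $z_k=2^{-k}$, $\rho_k=2^{-k-3}$ and $D_k=B(z_k,\rho_k)$. For $z=z_k+re^{i\vartheta}\in D_k$, put
$$\mu(z)=s_k(r)e^{2i\vartheta},\qquad s_k(r)=\sigma(\min(r,\rho_k-r)),$$
and let $\mu=0$ elsewhere. Concavity of $\sigma$ gives $\mu\in C^\sigma$. Define
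$$M_k(r)=\exp\Big(-\int_r^{\rho_k}\frac{2s_k}{1+s_k}\frac{d\rho}\rho\Big),\qquad g_k=\frac{M_k(r)}{z-z_k}.$$
Then $M_k(0+)=0$ and $0\le rM_k'/M_k\le1/2$. For a radial function $\chi$ of class $C^1$, direct computation gives, in $D_k\setminus\{z_k\}$,
$$Pg_k=0,\qquad P(\chi g_k)=\frac{(1+s_k)M_k\,\chi'}{2r}.\tag{7.1}$$

*A flux that is not a charge.* Let $f=P^*1$. Let $\chi$ increase from $0$ to $1$ on $[\delta,2\delta]$ and decrease back to $0$ on $[R,2R]$, where $2\delta<R<\rho_k/2$. Put $\varphi=\chi g_k$. It belongs to $C^1_c$, so it is a limit of test functions in $W^{1,1}$. By (7.1), the positive part of $P\varphi$ has integral at most $2\pi M_k(2\delta)$. The negative part has integral at least $\pi M_k(R)$. For $\delta$ small, therefore,
$$|f(\varphi)|\ge\tfrac12\|P\varphi\|_1,\qquad\|\varphi\|_1\lesssim R\,M_k(R)\lesssim R\,\|P\varphi\|_1.$$
Letting $R\to0$ shows that $f$ is not a charge near $z_k$.

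For $N\ge3$, take $v=(1,0,\dots,0)$ and test with $\varphi(z)\psi(x_3,\dots,x_N)$, where $\psi\geq0$ is fixed and has integral $1$. The additional derivatives contribute only $O(\|\varphi\|_1)$, so the same conclusion follows. The operator is canceling because the ranges of its symbol at $e_1$ and $e_3$ are distinct lines.

*A charge that is not a flux.* Let $\Phi=z_k+1/g_k$ in $D_k$, and $\Phi(z)=z$ elsewhere. This is a homeomorphism fixing each $z_k$. It belongs to $W^{1,1}_{\rm loc}$, because $|\nabla\Phi|\lesssim(\rho_k/r)^{1/2}$ in $D_k$. Moreover $P\Phi=0$.

Take $\beta\in\mathscr D(B(0,2))$ equal to $1$ on $B(0,1)$. The function $h=\sum_ke^{-k^2}\beta((z-z_k)/\rho_k)$ is smooth, and $\bar\partial h=0$ on every $D_k$. The smooth datum $f(\varphi)=\int\varphi\,\bar\partial h$ is a charge.

Suppose $f=P^*v$ near $0$, with $v$ continuous. Choose a cutoff $\zeta$ with small support, equal to $1$ near $0$, whose gradient is supported in an annulus missing all the discs $B(z_k,2\rho_k)$. For large $k$, test the equation with $\zeta\chi/(\Phi-z_k)\in W^{1,1}_c$. Here $\chi(|z-z_k|)$ increases from $0$ to $1$ on $[\delta,2\delta]$ and equals $1$ afterwards. By (7.1), the term containing $\chi'$ tends to $0$ with $\delta$. In the limit,
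$$-\pi e^{-k^2}=\int\frac{\bar\partial(\zeta h)}{z-z_k}=H(z_k),\qquad\text{where }H(a)=\int\frac{\bar v\,\bar\partial\zeta}{z-a}.$$
The function $H$ is holomorphic near $0$. Its values at $2^{-k}$ are nonzero and decay faster than every power of $2^{-k}$. This is impossible. ∎

### 7.3. Proof of Theorem 1.5 (c)

Here $A=-\partial$, so that $A^*=\bar\partial$. For $0<t\le1$, put $v_t(z)=z\int_{|z|}^t\omega'(\rho)\,d\rho/\rho$ if $|z|<t$, and $v_t=0$ otherwise. Then
$$|v_t|\le\omega(t),\qquad|\bar\partial(v_1-v_t)|\le\omega'(t)\le\omega(t)/t.$$
So $f=\bar\partial v_1$ is an $\omega$-charge. Near $0$, every solution differs from $v_1$ by a holomorphic function. If one of them is in $C^\omega$, then $t\int_t^1\omega'(\rho)\,d\rho/\rho\lesssim\omega(t)$ for small $t$. Integration by parts gives (Z). ∎

## 8. Applications: constant rank operators and elliptic complexes

### 8.1. Proof of Theorem 1.6

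For the role of constant rank in $L^p$ estimates, and for Decell's formula for the generalized inverse used below, see Guerra and Raiţă [GR].

A distribution that is locally a flux is compatible. It is also a charge: after a cutoff, write $A^*v=A^*(v-S_nv)+A^*S_nv$, where the last term is smooth.

*Sufficiency of (1.2).* Let $f$ be a compatible charge, and let $\chi$ be a cutoff equal to $1$ near $x_0$. As in Section 5, $\chi f$ satisfies (4.1) for some $\omega$. Condition (3.1) holds with $\sigma_k=0$. So Proposition 4.2 gives $\chi f=A^*w+g$, with $w$ continuous and $g\in\mathcal B$.

Let $a(\xi)$ be the full symbol and $H=a^*a$. The characteristic polynomial of $H$ has the form $\tau^{\dim E-r}\pi(\tau)$. Write $\pi(\tau)=p+\tau\pi_1(\tau)$, where $p$ and the coefficients of $\pi_1$ are polynomials in $\xi$. By (1.2), for $|\xi|\ge2^{n_0}$ with $n_0$ large, $a(\xi)$ has rank exactly $r$ and $|p(\xi)|\gtrsim|\xi|^{2\nu r}$.

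Put $Q=\pi(H)$ and $m=-a\pi_1(H)/p$. For large $\xi$, $m$ is a symbol of order $-\nu$, and $Q/p$ is the orthogonal projection onto $\ker a$. Hence
$$Qa^*=0,\qquad a^*m=I-Q/p.$$
The first identity is polynomial, so it holds for all $\xi$. The function $z=m(D)(I-S_{n_0})g$ is continuous, because $\|\Delta_kz\|_\infty\lesssim[g]_k$. Furthermore,
$$\chi f-A^*(w+z)=S_{n_0}g+p(D)^{-1}(I-S_{n_0})Q(D)(\chi f).$$
By compatibility, $Q(D)(\chi f)$ vanishes near $x_0$. By pseudolocality, $f-A^*(w+z)$ is therefore smooth on a ball around $x_0$, and it is compatible there. The Ehrenpreis–Malgrange theorem [Hö, §7.6] states that a smooth compatible function on a convex open set is $A^*$ of a smooth function. So $f$ is a flux on that ball.

*Necessity of (1.2).* The rank of $a_\nu$ never exceeds $r$. Suppose, after a rotation, that $W=a_\nu(e_1)[E]$ has dimension less than $r$. Assume also that $0\in\Omega$. Regard $A(\zeta)=\sum a_\alpha\zeta^\alpha$ as a matrix over $\mathbb K[\zeta_1]$, where $\mathbb K=\mathbb C(\zeta')$ and $\zeta'=(\zeta_2,\dots,\zeta_N)$.

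In its column module, choose $r$ independent vectors with the least sum of degrees in $\zeta_1$. Their leading coefficients are independent over $\mathbb K$, since otherwise one degree could be lowered. So one of these leading coefficients is not in $W\otimes\mathbb K$. Clearing denominators, we find a polynomial vector $q$ and a vector $e'\perp W$ such that
$$A(\zeta)q(\zeta)=\zeta_1^m\Psi(\zeta')+(\text{lower powers of }\zeta_1),\qquad\bar e'\cdot\Psi\ne0.$$

Take a real nonzero $\rho\in\mathscr D((1,2))$ with $\int\rho=0$. Take a polynomial $b(x')$ with $(\bar e'\cdot\Psi)(-\partial')\bar b=1$. Define
$$u=\sum_{k\ge0}\rho^{(m)}(2^kx_1)\,b(x')\,e',\qquad f=A^*u.$$
The function $u$ is locally bounded and $f$ is compatible. Since $a_\nu(e_1)^*e'=0$, at most $\nu-1$ derivatives in $x_1$ occur in $A^*u$. So $f$ is locally in $Y$, and is a charge.

Let $\chi(x')$ be a test function with integral $1$ and small support near $0$. For $\lambda=2^k$, put $\varphi_k=q(\partial)\big(\lambda^{1-m}\rho(\lambda x_1)\chi(x')\big)$. Then
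$$A\varphi_k=\lambda\rho^{(m)}(\lambda x_1)\,\Psi(\partial')\chi+O(1/\lambda)\quad\text{in }L^1.$$
Hence $f(\varphi_k)\to\int|\rho^{(m)}|^2>0$. On the other hand, $\int\bar v\cdot A\varphi_k\to0$ for every continuous $v$, because $\int\rho^{(m)}=0$. So $f$ is not a flux near $0$.

For the last assertion of the theorem, note that all smooth functions are compatible only if $r=\dim E$. In that case (1.2) is ellipticity. ∎

### 8.2. Elliptic complexes of vector fields

Let $\mathcal L=\{L_1,\dots,L_n\}$ be an elliptic system of smooth complex vector fields on $\Omega$. Let $d_{\mathcal L,k}$ be the associated operator on $k$-forms, given by $d_{\mathcal L,k}(u\,dx_I)=\sum_j(L_ju)\,dx_j\wedge dx_I$. The application in [MP2, Section 7] is local, and it excludes the degrees $k=1$ and $k=n-1$, for which cancellation fails. Both restrictions can be removed.

**Corollary 8.1.** *Let $0\le k\le n$ and $A=(d_{\mathcal L,k},d^*_{\mathcal L,k-1})$. On every open set $U\subseteq\Omega$, the equation $d^*_{\mathcal L,k}u+d_{\mathcal L,k-1}v=f$ has a continuous solution if and only if $f$ is a charge in $U$.*

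*Proof.* The principal symbol of $A^*A$ is $\sum_j|L_j(x,\xi)|^2I$, which is scalar, real and positive definite. Thus $A$ is elliptic, and Aronszajn's theorem [Ar] gives unique continuation. Apply Theorem 1.4 (a). ∎
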